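# Stability threshold and true ground states of hybrid matter-wave-microwave solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic local-field effect has been predicted to bind a microwave-coupled binary condensate into one-dimensional solitons, identified as ground states that are stable under arbitrarily strong contact repulsion. We determine rigorously when this is so. The free one-dimensional system has no ground state. At strong repulsion, its soliton is unstable against spin perturbations unless the background field exceeds $(\pi/8)\sqrt{\gamma|\beta|}$, where $\gamma$ and $\beta$ are the strengths of the long-range and contact interactions. The limiting instability gain is found in closed form, and the gain above the threshold is shown to be at most exponentially small. We then prove that true ground states, nonlinearly stable against perturbations of both components, exist at any detuning in two settings. One is three-dimensional free space, where the repulsion may indeed be arbitrarily strong. The other is a waveguide below cutoff, for which the exact existence boundary is obtained. Near the cutoff, these ground states converge to the previously predicted soliton profiles.

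---

Electromagnetic fields trap and manipulate ultracold gases, and they also mediate forces between the atoms. Such forces drive self-organization in cavities [1] and may bind a Bose-Einstein condensate (BEC) in free space [2]. A related mechanism is the local-field effect, the deformation of the field by the condensate itself. Its electric version explains asymmetric matter-wave diffraction [3] and supports polaritonic solitons [4].

The magnetic local-field effect (MLFE) was introduced by Qin, Dong, and Malomed [5] for two hyperfine states coupled by a microwave (MW) field. They found one-dimensional (1D) hybrid solitons and reported them to be stable ground states (GSs) at any strength of the inter-component repulsion. Later works added 2D solitons and vortex annuli [6], self-accelerating modes [7], and gap solitons [8]. The 3D setting was left as a challenge in Ref. [6]. The stability of these states was inferred from simulations and approximate criteria. Rigorous results are available for related *single-component* equations, with the 1D Newton kernel [9] and the 3D Newton [10] and Yukawa [11] kernels.

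However, the MLFE acts on the spin density, which is not sign-definite, so single-component results do not settle the problem. In this work, we treat the full two-component system analytically. We show that the 1D soliton requires a minimum background field, which grows without bound with the repulsion, and we calculate this threshold and the instability gain. We then construct true, nonlinearly stable GSs in 3D free space and in a waveguide below cutoff.

We consider the scaled Gross-Pitaevskii equations of Ref. [5] for the pseudospinor $\phi=(\phi_\downarrow,\phi_\uparrow)^T$ with unit norm,

$$
i\partial_\tau\phi=\left[-\frac12\nabla^2+\eta\sigma_3-\begin{pmatrix}\beta|\phi_\uparrow|^2&\mathcal H^*\\ \mathcal H&\beta|\phi_\downarrow|^2\end{pmatrix}\right]\phi,\qquad \mathcal H=H_0+\gamma\,G*s,\qquad s=\phi_\downarrow^*\phi_\uparrow. \tag{1}
$$

Here $\eta$ is the detuning, $H_0\ge0$ is the background MW field, $\gamma>0$, and $\beta<0$ corresponds to repulsion. The field is determined by convolution with the Green's function $G$, which is $-|x|/2$ for the free 1D system in the subwavelength limit. The conserved energy is

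$$
E=\int\left[\tfrac12|\nabla\phi|^2+\eta\,\phi^\dagger\sigma_3\phi-2H_0\,\mathrm{Re}\,s-\beta|s|^2-\gamma s^*(G*s)\right]. \tag{2}
$$

A GS is a minimizer of $E$ at unit norm. Below, $\|\cdot\|$ is the $L^2$ or operator norm, and $a_+=\max(a,0)$.

*The free 1D system has no GS for any values of the parameters.* Take a smooth, real, compactly supported $f$ with $\int f^2=1/4$, and set $\phi_{\downarrow,\uparrow}=f(x-R)\pm f(x+R)$. At large $R$ we have $s=f^2(x-R)-f^2(x+R)$, hence $E=\mathrm{const}-\gamma R/8\to-\infty$. This is the energetic counterpart of the expulsive potential acting on $\phi_\downarrow-\phi_\uparrow$, which was noted in Ref. [5].

Solitons exist nevertheless. At $\eta=0$, the substitution $\phi_\downarrow=\phi_\uparrow=e^{-i(\tilde\mu-H_0)\tau}\varphi(x)$ gives

$$
\tilde\mu\varphi=-\tfrac12\varphi''-\beta\varphi^3+\tfrac\gamma2(|x|*\varphi^2)\varphi,\qquad \int\varphi^2dx=\tfrac12. \tag{3}
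$$

This is the Euler-Lagrange equation of

$$J=\int(\varphi'^2-\beta\varphi^4)\,dx+\frac\gamma2\iint|x-x'|\varphi^2(x)\varphi^2(x')\,dx\,dx'.$$

The inequality $\int\varphi^4\le\|\varphi\|^3\|\varphi'\|$ bounds minimizing sequences in $H^1$. With the origin at the median of $\varphi^2$, pairs of points on opposite sides of it contribute $\frac12\int|x|\varphi^2$ to the double integral. Hence a subsequence converges in $L^2$ and $L^4$, and a minimizer exists (for $\beta=0$, see Ref. [9]). It may be taken positive. It decays faster than exponentially, together with its derivative, because the potential in Eq. (3) grows without bound.

To determine the profile, we use the cumulative norm as the coordinate, a device known from other spectral problems [12]. Let $n=4\varphi^2$ and $y=-1+\int_{-\infty}^xn\,dx'$. Since $(|x|*n)'=2y$, Eq. (3) yields

$$(\varphi\varphi''-\varphi'^2)'=\varphi^2(\varphi''/\varphi)'=(\gamma yy'-\beta nn')/8.$$

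Integrating from $-\infty$ and using $\varphi\varphi''-\varphi'^2=n^2n_{yy}/8$, we obtain

$$
-2n_{yy}-\beta=\gamma(1-y^2)/n^2,\qquad n(\pm1)=0. \tag{4}
$$

The right-hand side decreases with $n$. Therefore a positive subsolution cannot exceed a positive supersolution with the same boundary values, since the second derivative of their difference would be positive at its positive maximum. In particular, $n(y)$ is unique and even. Thus *for every $\beta$ the positive soliton is unique, up to translation*.

In the case of repulsion, $\beta<0$, we define

$$
\Omega=\tfrac14\sqrt{\gamma|\beta|},\quad \epsilon^2=\frac{2\gamma^{1/2}}{|\beta|^{3/2}},\quad \xi=\sqrt{\frac{\gamma}{|\beta|}}\,x,\quad \rho=U^2=4\sqrt{\frac{|\beta|}{\gamma}}\,\varphi^2,\quad h=\frac{H_0}\Omega,\quad M=\frac{\tilde\mu}\Omega. \tag{5}
$$

Then $dy=\rho\,d\xi$, and $\hat U=U/\sqrt2$ has unit norm. With $V=\frac12|\xi|*\rho$ and $P=\rho+V$, Eqs. (3) and (4) become

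$$
\epsilon^2U''=(P-M)U,\qquad -\epsilon^2\rho_{yy}+1=(1-y^2)/\rho^2. \tag{6}
$$

Let $\alpha$ be the positive root of $27\alpha^3=2\epsilon^2(1+\alpha^2)$. It behaves as $0.42\,\epsilon^{2/3}$ at small $\epsilon$, and $\alpha<1/2$ for $\epsilon\le1$. For all $\epsilon$,

$$
w-\alpha\le\rho\le\sqrt{1-y^2},\qquad w\equiv\sqrt{1+\alpha^2-y^2}. \tag{7}
$$

Indeed, the upper bound is concave, hence a supersolution. The lower one is a subsolution if $\epsilon^2(1+\alpha^2)/w^3\le2\alpha/(w-\alpha)$, which is equivalent to $(2w-3\alpha)^2(w+3\alpha)\ge0$. The upper bound is the Thomas-Fermi profile of Ref. [5], $\rho=\cos\xi$ with $y=\sin\xi$, so Eq. (7) gives an explicit error estimate for that approximation.

We will need three consequences of Eq. (7):

$$
\frac\pi2\le M\le\frac\pi2+3\alpha,\qquad |\xi|\le P\le\max(M,|\xi|)+4\alpha,\qquad \|(P-M)\hat U\|\le\alpha. \tag{8}
$$

To derive them, write

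$$
P-M=\frac{\epsilon^2}2\rho\rho_{yy}+\frac{\epsilon^2}4\rho_y^2. \tag{9}
$$

The first term equals $(\rho^2-1+y^2)/2\rho$ and lies in $[-\alpha,0]$ by Eq. (7). Thus $\rho(y)$ is concave, and $U$ decreases with $|\xi|$. For $\xi\ge0$ we have $V=\xi+\int_y^1(1-y')\,dy'/\rho$, while Eq. (7) gives $0\le1/\rho-(1-y^2)^{-1/2}\le2\alpha/(1-y^2)$. Hence, with $\vartheta=\arccos|y|$,

$$V(0)\ge\pi/2-1,\qquad 0\le P-|\xi|\le\vartheta+2\alpha.$$

At $\xi=0$, Eq. (9) yields $M=V(0)+[\rho(0)+1/\rho(0)]/2$ and $M\le P(0)+\alpha$. This proves the first estimate in Eq. (8).

Next, concavity implies $|\rho_y|\le\rho/(1-|y|)\le\cot(\vartheta/2)$, so $P-M\le\epsilon^2/\vartheta^2$. For $\vartheta\ge2\alpha$ this is at most $27\alpha/8$, while for $\vartheta\le2\alpha$ we have $P\le|\xi|+4\alpha$. This proves the second estimate.

For the third, square Eq. (9) and integrate over $|y|<c<1$. Integration by parts gives $\int\rho\rho_y^2\rho_{yy}\le-\frac13\int\rho_y^4$, because the boundary term is nonpositive. The cross term therefore outweighs the square of the second term. Letting $c\to1$, we get $\frac12\int(P-M)^2dy\le\alpha^2$, as required.

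Lastly, $U\le1$ and $P\ge|\xi|$, so the maximum principle applied to Eq. (6) bounds the tail for any $d>0$:

$$
U\le\exp(-\sqrt d\,\theta_d/\epsilon),\qquad \theta_d\equiv(|\xi|-M-d)_+. \tag{10}
$$

Proceeding to the stability, we split a perturbation into symmetric and antisymmetric parts, which decouple in the linear approximation. The symmetric part has no growing eigenmodes, for the standard reason that $\varphi$ is a constrained minimizer of $J$. The antisymmetric (spin) part is introduced by $\varphi\to\varphi\pm(u+iv)$ in $\phi_{\downarrow,\uparrow}$, which changes $s$ by $-2i\varphi v$. In terms of $t=\Omega\tau$,

$$
u_t=(A+2B)v,\qquad v_t=-Au, \tag{11}
$$

$$A=-\epsilon^2\partial_\xi^2+2h-M-P,\qquad B=\rho+N,\qquad Nf=\tfrac12U\,[\,|\xi|*(Uf)\,].$$

The operator $N$ is Hilbert-Schmidt. The operator $A$ is self-adjoint [13], but its potential falls linearly. The conserved form $Q=\langle u,Au\rangle+\langle v,(A+2B)v\rangle$ is therefore unbounded below, and criteria of the Vakhitov-Kolokolov type do not apply. Let the gain $\Gamma$ be the supremum of $\mathrm{Re}\,\lambda$ over square-integrable eigenmodes $\sim e^{\lambda t}$, with $\Gamma=0$ if none grows. In the original units, the gain is $\Omega\Gamma$.

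Our main result for the free system is that *in the limit of strong repulsion, $\epsilon\to0$, the gain converges uniformly in $h\ge0$ to*

$$
\Lambda(h)=\begin{cases}1,&0\le h\le h_1,\\ \sqrt{2h(\pi-2h)},&h_1\le h\le\pi/2,\\ 0,&h\ge\pi/2,\end{cases}\qquad h_1=\frac{\pi-\sqrt{\pi^2-4}}4. \tag{12}
$$

*At finite $\epsilon$, the following bounds hold, with an absolute constant $C$:*

$$
\Gamma\ge2\sqrt{h(M-2\alpha-h)}\qquad\text{if}\quad h(M-2\alpha-h)>\alpha^2, \tag{13}
$$

$$
\Gamma\le C\exp\left[-\frac{(H_0-\tilde\mu)^{3/2}}{\sqrt2\,\gamma}\right]\qquad\text{if}\quad h\ge M+16\alpha,\ \ \epsilon\le1. \tag{14}
$$

The threshold is thus $H_0=(\pi/8)\sqrt{\gamma|\beta|}$. At any fixed $H_0$, sufficiently strong repulsion destabilizes the soliton, with a gain asymptotic to $\sqrt{\gamma|\beta|}/4$. For the values $\gamma=10^{-3}$ and $\beta=-5$ used in Ref. [5], one has $\alpha<0.076$. Equation (13) then proves instability throughout $10^{-4}\le H_0\le0.024$, while Eq. (14) applies at $H_0\ge0.054$.

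Physically, the net field which locks the spin in the soliton's core is $\mathcal H+\beta\varphi^2\approx H_0-\tilde\mu$, and it changes sign at the threshold. This is a self-trapped analog of the miscibility transition controlled by linear coupling [14]. The plateau in Eq. (12) comes from short waves, which can also destabilize uniform coupled condensates [15].

The proof begins with bounds on $B$. From the definitions, $B\hat U=P\hat U$ and $(A+2B)\hat U=2h\hat U$. For $f\perp\hat U$, the function $\Phi(y)=\int_{-\infty}^\xi Uf\,d\xi'$ vanishes at $y=\pm1$, and

$$\|f\|^2=\int|\Phi_y|^2dy,\qquad \langle f,Bf\rangle=\int\left(\rho|\Phi_y|^2-|\Phi|^2/\rho\right)dy.$$

The positive function $r=w-\alpha$ satisfies $-(wr_y)_y=1$. Hence

$$\int\left(w|\Phi_y|^2-|\Phi|^2/r\right)dy=\int wr^2\,|(\Phi/r)_y|^2dy\ge0$$

for compactly supported $\Phi$, and the inequality extends by density. Since $r\le\rho\le1$, we obtain the first of the following bounds:

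$$
-\alpha\|f\|^2\le\langle f,Bf\rangle\le\|f\|^2\quad(f\perp\hat U),\qquad -2\alpha\le B\le M+\alpha. \tag{15}
$$

The second follows because $\langle\hat U,B\hat U\rangle=M-\epsilon^2\|\hat U'\|^2$ is positive, and the off-diagonal block of $B$ has norm at most $\alpha$ by Eq. (8).

To detect unstable eigenvalues, we eliminate one quadrature, as in the variational treatment of Dirac operators [16]. Let $L=A+B$. For $\lambda>2\alpha$ and $X$ in the domain of $A$, define

$$
S_\lambda[X]=\langle X,(\lambda-B)X\rangle+\langle LX,(\lambda+B)^{-1}LX\rangle. \tag{16}
$$

*If $S_{\lambda_0}[X]<0$ for some $X$, then Eq. (11) has a real eigenvalue $\lambda>\lambda_0$.* Indeed, the infimum of $S_\lambda$ over $\|X\|=1$ is continuous in $\lambda$ and positive for $\lambda>\|B\|$. It therefore vanishes at some $\lambda>\lambda_0$. A minimizing sequence $X_j$ has bounded $\|LX_j\|$, so it is bounded in $H^2_{\rm loc}$. Since $\rho$ decays and $N$ is compact, its weak limit $X$ satisfies $\langle X,BX\rangle=\lim\langle X_j,BX_j\rangle\ge\lambda$. Thus $X\ne0$, and $S_\lambda[X]=0$ by lower semicontinuity. With $Y=(\lambda+B)^{-1}LX$, the Euler-Lagrange equation reads $LY=(B-\lambda)X$. Then $(u,v)=(X+Y,X-Y)e^{\lambda t}$ solves Eq. (11).

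First, take $X=\hat U$. Since $L\hat U=(2h-B)\hat U$,

$$S_\lambda[\hat U]=(\lambda+2h)^2\langle\hat U,(\lambda+B)^{-1}\hat U\rangle-4h.$$

The reciprocal of the last scalar product is the minimum of $\langle\hat U+f,(\lambda+B)(\hat U+f)\rangle$ over $f\perp\hat U$. By Eqs. (8) and (15), it is at least $\lambda+M-\alpha-\alpha^2/(\lambda-\alpha)\ge\lambda+M-2\alpha$. Hence $S_\lambda<0$ whenever $4\alpha^2<\lambda^2<4h(M-2\alpha-h)$, which proves Eq. (13).

Second, for $h\le1$ take $X=\chi(\xi)e^{ik\xi}$. Here $\chi$ is fixed, smooth, normalized, and supported in $|\xi|\le b$, and $\epsilon^2k^2=M+V(0)-2h\ge\pi-3$. As $\epsilon\to0$, we have $k\to\infty$ and $\epsilon^2k\to0$, while

$$LX=-\epsilon^2(2ik\chi'+\chi'')e^{ik\xi}-[V-V(0)]X+NX.$$

The function $U$ has total variation at most 2 and bounded moments, so one integration by parts gives $\|NX\|=O(1/k)$. Further, $0\le V-V(0)\le\xi^2/2$ because $V''=\rho\le1$, and $\rho\ge1-\alpha-\xi^2$ by Eq. (7). Therefore

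$$S_\lambda[X]\le\lambda-1+b^2+b^4/(4\lambda)+o(1).$$

This is negative for any $\lambda\in(0,1)$ if $b$ is small. Together with Eq. (13), it shows that the gain is asymptotically at least $\Lambda(h)$.

For the opposite inequality, consider a sequence $\epsilon\to0$, $h\to h_*\le\pi/2$. Take complex eigenmodes with $\|u\|^2+\|v\|^2=1$ and with $\sigma=\mathrm{Re}\,\lambda$ bounded away from zero. Equation (11) gives $\sigma=2\,\mathrm{Re}\langle u,Bv\rangle$. It also gives $Q=0$, since $Q$ is conserved and at the same time proportional to $e^{2\sigma t}$.

Let $h_*\le\pi/4$, and put $\lambda_*=2\sqrt{h(M-h)}$, $u_0=\langle\hat U,u\rangle$, $v_0=\langle\hat U,v\rangle$. Projecting Eq. (11) onto $\hat U$ and using Eq. (8), we find

$$\lambda u_0=2hv_0,\qquad |\lambda v_0-2(M-h)u_0|\le2\alpha.$$

Hence $|\lambda^2-\lambda_*^2||v_0|\le2\alpha|\lambda|$, and so $(\sigma-\lambda_*)|v_0|\le2\alpha$. If $\sigma-\lambda_*$ stays above a positive constant, then $v_0\to0$, and Eq. (15) yields $\sigma\le2\|u\|\|v\|+o(1)\le1+o(1)$. Thus $\sigma\le\max(1,\lambda_*)+o(1)$, in agreement with Eq. (12).

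Now let $h_*\ge\pi/4$, and put $T=\epsilon^2(\|u'\|^2+\|v'\|^2)$ and $\Theta=\int\theta_0(|u|^2+|v|^2)\,d\xi$. Both are finite. To see this, note that $(A\mp i\lambda)(u\pm iv)=\mp2iBv$, where the right-hand side lies in $\Sigma=\{f:\ f,f',\xi f\in L^2\}$. The force $P'$ is bounded, so $e^{-itA}$ grows at most polynomially on $\Sigma$, and the resolvent of $A$ at a nonreal point preserves $\Sigma$.

Multiplying Eq. (11) by $\theta_0u^*$ and $\theta_0v^*$ and integrating by parts gives

$$
\sigma\Theta=\epsilon^2\,\mathrm{Re}\int\theta_0'(u^*v'-v^*u')\,d\xi+2\,\mathrm{Re}\langle u,\theta_0Bv\rangle\le\epsilon\sqrt T+\|\theta_0B\|, \tag{17}
$$

and $\|\theta_0B\|\to0$ by Eq. (10). With $m=\langle v,(B+2\alpha)v\rangle\ge0$, the relation $Q=0$ and Eq. (8) give

$$
T+2m\le2(M-h)+8\alpha+\Theta. \tag{18}
$$

Equations (17) and (18) force $\Theta\to0$, hence $m\le\pi/2-h_*+o(1)$. By Eq. (15), $0\le B+2\alpha\le M'\equiv M+3\alpha$. Therefore $\|u\|^2\le1-m/M'$ and $\|(B+2\alpha)v\|^2\le M'm$, so that

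$$\sigma\le2\sqrt{m(M'-m)}+2\alpha.$$

This expression increases for $m\le M'/2$, and $\pi/2-h_*\le\pi/4$. We conclude that $\sigma\le\sqrt{2h_*(\pi-2h_*)}+o(1)$.

It remains to prove Eq. (14), which also covers $h_*>\pi/2$. Write $h=M+4\delta$ with $\delta\ge4\alpha$. Let $\Pi$ be the spectral projector of $A$ onto $(-\infty,2\delta]$, and let $F=(2\delta-A)_+^{1/2}$. For $z=(u,v)$, Eq. (15) gives

$$Q\ge\delta\|z\|^2-\|Fz\|^2.$$

The flow generated by $A$ alone is unitary and commutes with $F$. Hence $\|Fz(t)\|\le\|Fz(0)\|+2\|FB\|\int_0^t\|z\|\,dt'$. By Gronwall's inequality, every solution starting in the domain of $A$ obeys

$$
\|z(t)\|\le\delta^{-1/2}\left(|Q|^{1/2}+\|Fz(0)\|\right)\exp\left(2\delta^{-1/2}\|FB\|\,t\right). \tag{19}
$$

The norm $\|FB\|$ is small because the low-energy states of $A$ are separated from the soliton by a barrier. We quantify this with exponential weights [17]. By Eq. (8), the operator $A_1=A+\theta_{3\delta}$ has a bounded potential which is nowhere below $4\delta$. Put $p=\sqrt\delta/\epsilon$, $W=\exp(p\theta_{2\delta})$, and $f_t=e^{-tA_1}f$. Integration by parts gives

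$$\tfrac12\partial_t\|Wf_t\|^2\le-(4\delta-\epsilon^2p^2)\|Wf_t\|^2,$$

so $\|Wf_t\|\le e^{-3\delta t}\|Wf\|$. Differentiating $\Pi e^{tA}f_t$ in $t$ yields

$$\Pi f=\int_0^\infty\Pi e^{tA}\,\theta_{3\delta}f_t\,dt.$$

Since $\|Fe^{tA}\|\le t^{-1/2}e^{2\delta t}$ and $\theta_{3\delta}/W\le e^{-p\delta}/p$, it follows that

$$\|Ff\|\le\sqrt\pi\,(\epsilon/\delta)\exp(-\delta^{3/2}/\epsilon)\,\|Wf\|.$$

Equation (10) with $d=2\delta$ gives $WU\le U^{1/4}$. The same equation with $d=1$ then bounds $W\rho$ and the Hilbert-Schmidt norm of $WN$ by absolute constants, so $\|WB\|\le C$. Finally, $\epsilon\delta^{-3/2}<1/2$ by the definition of $\alpha$, and $\delta^{3/2}/\epsilon=(H_0-\tilde\mu)^{3/2}/(\sqrt2\gamma)$. Substitution in Eq. (19) proves Eq. (14) and completes the proof of Eq. (12). The bound holds for the growth rate of all these solutions, not only of eigenmodes.

True GSs appear when the kernel $G$ is positive and decaying, which happens in two natural settings. In 3D free space, the subwavelength limit of the scalar field equation of Refs. [5,6] gives $G=1/(4\pi|\mathbf r|)$. In a waveguide operated below cutoff, the MW is evanescent, as in known schemes for nonradiative photon exchange [18]. Keeping one transverse mode, one replaces the squared wavenumber in the 1D Helmholtz equation by $-q^2$, so that $G=e^{-q|x|}/2q$. The field $H_0$ is assumed to be applied uniformly from outside.

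*Let $H_0>0$ with arbitrary detuning $\eta$, or let $H_0=\eta=0$. In 3D free space, a GS exists if and only if $\beta\le0$. In the waveguide, it exists if and only if $\beta>-\gamma/q^2$. In both cases, a solution of Eq. (1) which starts sufficiently close to the set of GSs in the $H^1$ norm stays close to that set for all time.*

To prove this, let $\omega=\sqrt{\eta^2+H_0^2}$ and write $E+\omega\|\phi\|^2=\mathcal T-\mathcal D$. Here $\mathcal T\ge\frac12\|\nabla\phi\|^2$ is quadratic in $\phi$, and

$$\mathcal D=\int\left[\beta|s|^2+\gamma s^*(G*s)\right].$$

The form $\mathcal D$ is bounded for $s$ in $\mathcal Y=L^2$ in 1D. By the Hardy-Littlewood-Sobolev inequality, it is bounded on $\mathcal Y=L^2\cap L^{6/5}$ in 3D. At unit norm, the Gagliardo-Nirenberg inequality gives $\mathcal D\le C\|\nabla\phi\|$ in 1D, and also in 3D if $\beta\le0$. Hence the infimum $I$ of $\mathcal T-\mathcal D$ is finite, and minimizing sequences are bounded in $H^1$. By the standard local theory [19], Eq. (1) is then globally well posed, with conserved norm and energy.

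As a trial state in dimension $D$, multiply a normalized real envelope $\ell^{-D/2}f(\mathbf r/\ell)$ by the lowest eigenvector of $\eta\sigma_3-H_0\sigma_1$. If $\omega=0$, use $(1,1)^T/\sqrt2$. Then $s=c|\phi|^2$ with $c>0$, and $\mathcal T\propto\ell^{-2}$. As $\ell\to\infty$,

$$\ell\mathcal D\to c^2(\beta+\gamma/q^2)\int f^4\quad\text{in 1D},\qquad \ell\mathcal D\to c^2\gamma\int f^2(G*f^2)\quad\text{in 3D}.$$

So $I<0$ under the stated conditions. These conditions are also necessary. If $\beta\le-\gamma/q^2$ in 1D, the Fourier symbol $\beta+\gamma/(k^2+q^2)$ of $\mathcal D$ is nonpositive, so $\mathcal T-\mathcal D>0$, while $I=0$. If $\beta>0$ in 3D, the limit $\ell\to0$ gives $I=-\infty$.

When $-\infty<I<0$, we use the concentration-compactness method [20]. If all translates of a minimizing sequence $\phi_j$ tended weakly to zero, then $\phi_j$ would tend to zero in $L^4$ and $L^{12/5}$ by Lions' lemma. This would give $\mathcal D\to0$, contradicting $I<0$. Thus, after translations and along a subsequence, $\phi_j=\phi+\zeta_j$ with $\zeta_j\rightharpoonup0$ and $\nu=\|\phi\|^2\in(0,1]$.

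By local compactness, $s[\phi_j]-s[\phi]-s[\zeta_j]\to0$ in $\mathcal Y$, and $s[\zeta_j]\rightharpoonup0$. Both $\mathcal T$ and $\mathcal D$ therefore split additively in the limit. Because $\mathcal T$ is nonnegative and quadratic while $\mathcal D$ is quartic, any state with squared norm $\nu\le1$ has $\mathcal T-\mathcal D\ge\nu^2I$. Hence

$$I\ge[\nu^2+(1-\nu)^2]\,I,$$

which forces $\nu=1$. Then $\mathcal D[\zeta_j]\to0$, consequently $\mathcal T[\zeta_j]\to0$, and $\phi_j$ converges in $H^1$ to a GS.

Stability follows by the Cazenave-Lions argument [21]. Otherwise, solutions starting ever closer to the set of GSs would reach a fixed distance from it. By the conservation laws, those states would form, after normalization, a minimizing sequence with no subsequence convergent up to translations. This is impossible, and the proof is complete.

Near the cutoff, the waveguide GSs reproduce the profiles of Ref. [5], including states with unequal populations. *Let $q\to0$ at fixed $\beta$ and $\gamma$, with $q\eta\to\eta_1$ and $qH_0\to H_1$, where $H_1>0$ or $|\eta_1|<\gamma/4$. Then, up to translations and constant phases of the components, the GSs converge in $H^1$ to*

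$$
\sqrt2\,\big(\cos(\psi/2),\ \sin(\psi/2)\big)^T\varphi(x). \tag{20}
$$

*Here $\psi\in(0,\pi)$ minimizes $\eta_1\cos\psi-H_1\sin\psi-(\gamma/8)\sin^2\psi$, and $\varphi$ is the unique soliton of Eq. (3) with $\beta$ and $\gamma$ multiplied by $\sin^2\psi$.*

For the proof, note that replacing both components by their moduli does not raise $E$, so the moduli form a GS too. They are strictly positive. Indeed, $\mathcal H>0$, so at a zero of one component the stationary equation would make both vanish together with their derivatives. Equality of the kinetic energies then shows that the original phases were constant. For positive components, put $S_j=\int\phi^\dagger\sigma_j\phi\,dx$ and $K_q(x)=(1-e^{-q|x|})/q$. Then

$$
E=q^{-1}\mathcal F_q+J_q,\qquad \mathcal F_q=q\eta S_3-qH_0S_1-\gamma S_1^2/8, \tag{21}
$$

$$J_q=\int\left(\tfrac12|\phi'|^2-\beta s^2\right)dx+\frac\gamma2\iint K_q(x-x')s(x)s(x')\,dx\,dx'.$$

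On the half-disk $S_1\ge0$, $S_1^2+S_3^2\le1$, the function $\mathcal F_q$ decreases with $S_1$. On the bounding arc, it is strictly convex in $S_3$. It therefore has a unique minimizer, which tends to $(S_1,S_3)=(\sin\psi,\cos\psi)$.

Use the corresponding spinor times $\sqrt2\varphi$ as a trial state. Since $K_q\le|x|$, the GS satisfies

$$q^{-1}(\mathcal F_q-\min\mathcal F_q)+J_q\le\min J+o(1),$$

where $J$ has the rescaled coefficients. It follows that $\|\phi'\|$ and the double integral in $J_q$ are bounded, and that $(S_1,S_3)\to(\sin\psi,\cos\psi)$. The latter means that the part of $\phi$ orthogonal to the spinor in Eq. (20) tends to zero in $L^2$. In particular, $s-\frac12\sin\psi\,|\phi|^2\to0$ in $L^1$.

With the origin at the median of $s$, the bound on the double integral gives $K_q(R)\int_{|x|>R}s\,dx\le C$. As $K_q(R)\to R$, no norm escapes to infinity, and a subsequence converges in $L^2$ and $L^4$. By Fatou's lemma, the limiting profile minimizes $J$, so it equals $\varphi$ by uniqueness. The kinetic energies converge as well, which proves Eq. (20).

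For fixed $\eta$ and $H_0$, one has $\psi=\pi/2$, and the limit is precisely the symmetric soliton of Ref. [5]. Its stability in the waveguide agrees with Eq. (12): the condensate's own evanescent field adds approximately $\gamma/4q$ to $H_0$, placing the soliton far above the threshold.

Summarizing, we have established the conditions under which the MLFE supports stable hybrid solitons. In the free 1D system, the symmetric soliton is unique but is never a GS. At strong repulsion, it needs a background field exceeding $(\pi/8)\sqrt{\gamma|\beta|}$, and the instability gain below this value is given by Eq. (12). Nonlinearly stable GSs exist at any detuning in 3D free space, for arbitrarily strong repulsion, and in a waveguide below cutoff, for $\beta>-\gamma/q^2$.

Several questions remain open. The analysis of the free 1D system is linear and refers to zero detuning. Above the threshold, it bounds the gain by an exponentially small quantity without proving that the gain vanishes. For the GSs, stability is proved for the whole set of minimizers, and their uniqueness in 3D or at finite $q$ is not addressed. It would also be relevant to extend the criterion based on Eq. (16) to the 2D solitons and vortex annuli of Ref. [6], and to include losses and the vector structure of the MW field.

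---

[1] H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013).

[2] D. O'Dell, S. Giovanazzi, G. Kurizki, and V. M. Akulin, Phys. Rev. Lett. **84**, 5687 (2000).

[3] K. Li, L. Deng, E. W. Hagley, M. G. Payne, and M. S. Zhan, Phys. Rev. Lett. **101**, 250401 (2008); J. Zhu, G. Dong, M. N. Shneider, and W. Zhang, *ibid.* **106**, 210403 (2011).

[4] G. Dong, J. Zhu, W. Zhang, and B. A. Malomed, Phys. Rev. Lett. **110**, 250401 (2013).

[5] J. Qin, G. Dong, and B. A. Malomed, Phys. Rev. Lett. **115**, 023901 (2015); arXiv:1503.03101.

[6] J. Qin, G. Dong, and B. A. Malomed, Phys. Rev. A **94**, 053611 (2016).

[7] J. Qin, Z. Liang, B. A. Malomed, and G. Dong, Phys. Rev. A **99**, 023610 (2019); arXiv:1901.02325.

[8] Z. Fan, Z. Chen, Y. Li, and B. A. Malomed, Phys. Rev. A **101**, 013607 (2020); arXiv:1912.10992.

[9] Ph. Choquard and J. Stubbe, Lett. Math. Phys. **81**, 177 (2007); arXiv:0707.0346.

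[10] E. H. Lieb, Stud. Appl. Math. **57**, 93 (1977).

[11] Z. Lv and Y. Zhang, arXiv:2612.10957.

[12] R. D. Benguria and M. Loss, Contemp. Math. **362**, 53 (2004).

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, New York, 1975), Sec. X.5 (the Faris-Lavine theorem, which covers potentials bounded below by $-C(1+\xi^2)$).

[14] I. M. Merhasin, B. A. Malomed, and R. Driben, J. Phys. B **38**, 877 (2005); E. Nicklas *et al.*, Phys. Rev. Lett. **107**, 193001 (2011).

[15] N. R. Bernier, E. G. Dalla Torre, and E. Demler, Phys. Rev. Lett. **113**, 065303 (2014).

[16] J. Dolbeault, M. J. Esteban, and E. Séré, J. Funct. Anal. **174**, 208 (2000).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] E. Shahmoon and G. Kurizki, Phys. Rev. A **87**, 033831 (2013); J. S. Douglas *et al.*, Nature Photon. **9**, 326 (2015).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

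[20] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

[21] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
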